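\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{maintheo}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\p}{\partial}
\newcommand{\tr}{^{\mathsf{T}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

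\begin{document}

\title{On the minimum distance of XYZ product codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The XYZ product turns three classical LDPC codes into a quantum LDPC code. In
length $N$, its minimum distance is $O(N^{2/3})$, and Leverrier, Apers and
Vuillot conjectured that this order is reached with constant rate. The lower
bounds known so far are of order $N^{1/3}$. We prove the conjecture up to a
polylogarithmic factor: there are LDPC XYZ product codes of rate at least
$1/256$ and minimum distance at least $N^{2/3}/(\log N)^8$. In particular, the
XYZ product breaks the square root barrier, and its optimal distance exponent is
exactly $2/3$. The proof rests on a criterion which bounds from below the
distance of a chain complex attached to three square matrices, by combining
expansion with a spectral condition.
\end{abstract}

\maketitle

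\section*{Introduction}

A sparse parity-check matrix chosen at random defines a good classical code. The
checks of a quantum code have to commute, so that no such recipe is available,
and quantum LDPC codes are usually assembled from classical ones by some kind of
product. The basic example is the hypergraph product of Tillich and Z\'emor
\cite{TZ}. It lives on the Cartesian product of two Tanner graphs, and yields
codes of length $N$, constant rate and minimum distance of order $\sqrt N$.
Polynomial improvements on this distance came from twisting the product, or from
dividing it by a group action \cite{HHO,PKa,BEa}, and this line of work has led
to asymptotically good codes \cite{PKb,LZ}. Products without symmetry have been
used as well, to obtain subsystem codes of almost linear distance by an
iterative procedure \cite{GG}.

An older candidate for passing the square root barrier is the \emph{XYZ
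product}, introduced by D.~Maurice in her thesis \cite{Maurice}. It lives on the
plain Cartesian product of three Tanner graphs, and each check acts by $X$ along
the first direction, by $Y$ along the second and by $Z$ along the third. Three
repetition codes give the Chamon model \cite{Chamon,BLT}. The obvious logical
operators are two-dimensional, and Maurice proved that the minimum distance is
$O(N^{2/3})$. Leverrier, Apers and Vuillot \cite{LAV} made the first systematic
study of these codes. They related their parameters to Sylvester equations on
tensors, and conjectured that some of them have constant rate and minimum
distance $\Theta(N^{2/3})$; the problem is also recorded in \cite{BEb,AF}. Their
lower bound is $\Omega(N^{1/3})$, for a class of codes with one logical qubit,
and we know of no better one. As they point out, expansion alone does not seem
to go further. For instance, they exhibit logical operators of weight
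$O(N^{1/3})$ in products with two equal factors.

In the present paper, we prove this conjecture up to a power of $\log N$.

\begin{maintheo}
There is an infinite family of XYZ product codes $\Q(H_1,H_2,H_3)$, in which the
rows and columns of $H_1,H_2,H_3$ have bounded weight, and whose length $N$,
dimension $k_\Q$ and minimum distance $d_\Q$ satisfy
\[
k_\Q\geq\frac{N}{256}\qquad\text{and}\qquad d_\Q\geq\frac{N^{2/3}}{(\log N)^8}\cdot
\]
\end{maintheo}

Together with the upper bound, this shows that the best distance exponent of
LDPC XYZ products is $2/3$, and that requiring a constant rate does not lower
it.

Our main tool is a criterion, Theorem \ref{thm:criterion}, in which the three
factors play different roles. Consider a logical operator of small weight, and
cut it into slices perpendicular to the third direction. If the first two
factors expand strongly while the third one spreads slowly, then a
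representative of minimum weight occupies few slices. On so few slices, the
third factor can be eliminated algebraically, and the operator becomes a product
of $Z$ matrices. This elimination loses all control on the weight, but it is
given by a polynomial of low degree. If the first two factors have no common
nonzero eigenvalue, then every line of the resulting operator in the second
direction is a classical codeword. It remains to choose the second factor so
that no nonzero codeword is produced from sparse vectors by a polynomial of low
degree.

\begin{remark*}
We do not obtain the exact order $\Theta(N^{2/3})$, which remains open, and we
have not tried to optimize the exponent $8$ or the constants. The construction
is partly random, its checks have a very large constant weight, and it is not
geometrically local in three dimensions.
\end{remark*}

\subsection*{Organization}
Section \ref{sec:background} recalls the XYZ product, describes it by a chain
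complex, and gathers what we need on expansion. In Section \ref{sec:criterion},
we prove the criterion and explain how to pass from arbitrary matrices to Tanner
graphs. Three matrices satisfying the criterion are built in Section
\ref{sec:factors}, and the codes are assembled in Section \ref{sec:family}. Two
counting arguments on expanders are postponed to Appendices
\ref{app:expanders} and \ref{app:robust}. Apart from the prime number theorem
and the basic formalism of stabilizer codes, the proofs are self-contained.

\subsection*{Notation}
Vector spaces are finite-dimensional over $\F$ and come with a basis $(e_i)$,
whose indices are called coordinates. The Hamming weight of a vector $u$ is
$|u|$, and $\F^S$ is the space of vectors supported on a set $S$ of coordinates.
The \emph{weight} $\wt(x)$ of a matrix $x$ is the largest weight of one of its
rows or columns. Eigenvalues are taken in an algebraic closure of $\F$, and
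$\log$ is in base $2$.

If $x$, $y$ and $z$ act on $V_1$, $V_2$ and $V_3$, we keep the same letters for
the commuting maps $x\otimes\Id\otimes\Id$, $\Id\otimes y\otimes\Id$ and
$\Id\otimes\Id\otimes z$, and likewise on $V_1\otimes V_2$. A tensor
$\alpha\in V_1\otimes V_2\otimes V_3$ has entries $\alpha(i,j,k)$, and
\emph{slices} $\alpha_k\in V_1\otimes V_2$ defined by
$\alpha=\sum_k\alpha_k\otimes e_k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some background}\label{sec:background}

\subsection{XYZ product codes}

Let $H$ be a parity-check matrix with $n$ columns and $r$ rows. The adjacency
matrix of its Tanner graph is the symmetric matrix
\[
\widehat H:=\begin{pmatrix}0&H\tr\\ H&0\end{pmatrix},
\]
acting on $\F^n\oplus\F^r$. The first $n$ coordinates are said to be \emph{even}
and the last $r$ to be \emph{odd}. Given three such matrices $H_1,H_2,H_3$, with
$n_1,n_2,n_3$ columns and $r_1,r_2,r_3$ rows, the parity of a triple of
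coordinates is the sum of the three parities.

\begin{defi}[\cite{Maurice,LAV}]
The \emph{XYZ product} $\Q(H_1,H_2,H_3)$ has one qubit for each even triple and
one generator for each odd triple. The generator of $(i,j,k)$ acts by $X$ on the
qubits $(i',j,k)$, by $Y$ on the qubits $(i,j',k)$ and by $Z$ on the qubits
$(i,j,k')$, where $i'$, $j'$ and $k'$ run over the neighbors of $i$, $j$ and $k$
in the three Tanner graphs.
\end{defi}

The generators commute, as is recalled below. Their signs are chosen so that the
stabilizer group does not contain $-\Id$, and the parameters do not depend on
this choice \cite{LAV}. We denote by $N$ the number of qubits, by $N'$ the
number of generators, by $k_\Q$ the number of logical qubits and by $d_\Q$ the
minimum distance. Note that
\begin{equation}\label{eq:length}
N+N'=\prod_{\iota=1}^3(n_\iota+r_\iota)\qquad\text{and}\qquad
N-N'=\prod_{\iota=1}^3(n_\iota-r_\iota).
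\end{equation}
A family of XYZ products is LDPC as soon as the three matrices have bounded
weight.

\subsection{The complex of three matrices}

We shall need the following complex for matrices which are not symmetric. It is
the Koszul complex of $x+z$ and $y+z$, and it repackages the Sylvester equations
of \cite{LAV}.

\begin{defi}
Let $x,y,z$ be square matrices acting on $V_1,V_2,V_3$, and set
$V:=V_1\otimes V_2\otimes V_3$. We define $\K(x,y,z)$ as the chain complex
$V\xrightarrow{\ \p\ }V\oplus V\xrightarrow{\ \p'\ }V$, where
\[
\p M:=\big((y+z)M,\,(x+z)M\big)\qquad\text{and}\qquad
\p'(\alpha,\beta):=(x+z)\alpha+(y+z)\beta .
\]
The elements of $\Ker(\p')$ are the \emph{cycles} and those of $\Img(\p)$ are
the \emph{boundaries}. We denote by $\dist(x,y,z)$ the minimum of
$|\alpha|+|\beta|$ over the cycles which are not boundaries, with the convention
$\min\emptyset=\infty$.
\end{defi}

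It is often convenient to set $\gamma:=\alpha+\beta$. Then $(\alpha,\beta)$ is a
cycle if and only if one of the equivalent equations
\begin{equation}\label{eq:cycle}
x\alpha+y\beta=z\gamma,\qquad\qquad (x+y)\alpha=(y+z)\gamma
\end{equation}
holds, and adding $\p M$ to $(\alpha,\beta)$ adds $(x+y)M$ to $\gamma$.

\begin{prop}\label{prop:dictionary}
The code $\Q=\Q(H_1,H_2,H_3)$ satisfies
$d_\Q\geq\frac12\dist(\widehat H_1,\widehat H_2,\widehat H_3)$. If $H_3$ is
square, then $k_\Q\geq\prod_{\iota=1}^3\dim\Ker(H_\iota)$.
\end{prop}

\begin{proof}
Set $(x,y,z):=(\widehat H_1,\widehat H_2,\widehat H_3)$. Up to a phase, a Pauli
operator is $Y^\alpha X^\beta$ for a unique pair $(\alpha,\beta)$ supported on
even triples, and its weight is at least $\frac12(|\alpha|+|\beta|)$. Two such
operators commute if and only if $\alpha\cdot\beta'+\beta\cdot\alpha'=0$. If $M$
is supported on odd triples, the product of the corresponding generators is
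$X^{xM}Y^{yM}Z^{zM}$ up to a phase, that is the pair $\p M$. Since $x,y,z$ are
symmetric, $(\alpha,\beta)$ commutes with all the generators if and only if it
is a cycle. In particular, the generators commute. Since $\p$ reverses parities,
a boundary supported on even triples is the image of a tensor supported on odd
ones. Non trivial logical operators are hence cycles which are not boundaries,
and the first claim follows.

If $H_3$ is square, then $N=N'$ by \eqref{eq:length}, so that $k_\Q$ is the
dimension of the space of tensors $M$ supported on odd triples with $\p M=0$.
This space contains $\Ker(H_1)\otimes\Ker(H_2)\otimes\Ker(H_3\tr)$, and
$\dim\Ker(H_3\tr)=\dim\Ker(H_3)$.
\end{proof}

For completeness, we give a short proof of the upper bound of Maurice. In an
LDPC family without trivial generators one has $N'=O(N)$, and the bound reads
$d_\Q=O(N^{2/3})$.

\begin{prop}\label{prop:upper}
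If $k_\Q\geq1$, then $d_\Q\leq(N+N')^{2/3}$.
\end{prop}

\begin{proof}
We keep the above notation. By \eqref{eq:cycle}, the operator $Z^c$, which is
the pair $(c,c)$, is a cycle if and only if $(x+y)c=0$. Suppose that all such
operators are boundaries. Any logical operator $(\alpha,\beta)$ then commutes
with them, so that $\gamma$ lies in $\Ker(x+y)^\perp=\Img(x+y)$. After adding a
boundary we have $\gamma=0$, so $(\alpha,\beta)$ is a boundary, which
contradicts $k_\Q\geq1$. Hence some $Z^c$ is a non trivial logical operator.
Every $c_k\otimes e_k$ lies in $\Ker(x+y)$, and one of them is non trivial, so
$d_\Q\leq(n_1+r_1)(n_2+r_2)$. We conclude by permuting cyclically the three
directions together with $X,Y,Z$, and multiplying the three bounds.
\end{proof}

\begin{lemma}\label{lem:operations}
The following properties hold, the first two in each of the three variables.
\begin{enumerate}[(i)]
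\item $\dist(x\oplus x',y,z)=\min\big(\dist(x,y,z),\dist(x',y,z)\big)$.
\item If $g$ is invertible, then $\dist(g^{-1}xg,y,z)\geq\dist(x,y,z)/\wt(g)$.
\item If two of the matrices $x,y,z$ have no common eigenvalue, then
$\dist(x,y,z)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the complex splits into a direct sum which respects the coordinates. In
(ii), $g$ is an isomorphism from $\K(g^{-1}xg,y,z)$ to $\K(x,y,z)$ which
multiplies weights by at most $\wt(g)$. For (iii), recall that the eigenvalues
of $x+y$ on the tensor product are the sums of an eigenvalue of $x$ and one of
$y$. So one of $x+y$, $x+z$ and $y+z$ is invertible. Accordingly, a cycle is the
boundary of $(x+y)^{-1}\gamma$, of $(x+z)^{-1}\beta$ or of $(y+z)^{-1}\alpha$.
\end{proof}

\subsection{Expanding matrices}

Given a matrix, we denote by $\deg(i)$ the weight of its column $i$, and by
$\Gamma(S)$ the union of the supports of the columns in a set $S$. A \emph{unique
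neighbor} of $S$ is a row which belongs to exactly one of these supports. Since
the other elements of $\Gamma(S)$ belong to at least two of them,
\begin{equation}\label{eq:unique}
\#\{\text{unique neighbors of }S\}\geq2|\Gamma(S)|-\sum_{i\in S}\deg(i).
\end{equation}

\begin{defi}
A matrix is \emph{$(D,s)$--expanding} if $D\leq\deg(i)\leq5D$ for every column
$i$, and $|\Gamma(S)|\geq\frac{31}{32}\sum_{i\in S}\deg(i)$ whenever $|S|\leq s$.
\end{defi}

By \eqref{eq:unique}, such a set $S$ has at least
$\frac{15}{16}\sum_{i\in S}\deg(i)$ unique neighbors. In particular, the kernel
of a $(D,s)$--expanding matrix has no nonzero vector of weight at most $s$, as
in \cite{SS}. All our expanders come from the following standard fact, proved in
Appendix \ref{app:expanders}.

\begin{lemma}\label{lem:expanders}
For every integer $c\geq256$, there is $\delta(c)\in(0,1)$ with the following
property. For all $m,P\geq1$, there are $m\times m$ matrices $G_1,\ldots,G_P$ of
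weight at most $c$ such that, in both $(G_1|\cdots|G_P)$ and
$(G_1\tr|\cdots|G_P\tr)$, every set $S$ of at most $\delta(c)m/P$ columns
satisfies $|\Gamma(S)|\geq\frac{127}{128}c|S|$.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound for the minimum distance}\label{sec:criterion}

\subsection{Definitions}

The criterion involves three notions. The first one concerns the hypergraph
product of two factors, and is a form of the robustness of Leverrier, Tillich
and Z\'emor \cite{LTZ}.

\begin{defi}
A pair $(x,y)$ of square matrices is \emph{$(s,\kappa)$--robust} if, for all
$a,b\in V_1\otimes V_2$ with $|a|+|b|\leq s$, there is $M\in V_1\otimes V_2$
such that
\[
|M|\leq\kappa\,(|a|+|b|)\qquad\text{and}\qquad
|a+yM|+|b+xM|\leq\kappa\,|xa+yb| .
\]
\end{defi}

\begin{defi}
A square matrix $y$ is \emph{$(h,q)$--evasive} if, for every set $S$ of at most
$h$ coordinates,
\[
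\Ker(y)\cap\big(\F^S+y\F^S+\cdots+y^q\F^S\big)=\{0\}.
\]
\end{defi}

\begin{defi}
Let $t$ be an indeterminate. A square matrix $z$ is \emph{$(s,q)$--solvable} if,
for every set $U$ of at most $s$ coordinates, there is a square matrix
$\Lambda(t)$, whose entries are polynomials in $\F[t]$ of degree at most $q$,
such that
\[
\Lambda(t)(t+z)u=u\qquad\text{for all }u\in\F^U .
\]
\end{defi}

Finally, given $z$, we write $k'\to k$ when $z_{kk'}=1$. The \emph{ball} of
radius $r$ around a coordinate is the set of coordinates that can be reached
from it by following at most $r$ arrows.

\subsection{The criterion}

\begin{theo}\label{thm:criterion}
Let $x,y,z$ be square matrices and let $s,h,q,\rho,\Delta$ be positive integers.
Assume that
\begin{enumerate}[(i)]
\item $(x,y)$ is $\big(s,\frac1{4\Delta}\big)$--robust;
\item $\wt(z)\leq\Delta$, and the balls of radius $1+\log s$ of $z$ have at most
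$\rho$ elements;
\item $z$ is $(s,q)$--solvable;
\item $\Ker(x+y)=\Ker(x)\otimes\Ker(y)$ in $V_1\otimes V_2$;
\item $y$ is $(h,q+1)$--evasive, and $\Ker(x)$ has no nonzero vector of weight
at most $s$.
\end{enumerate}
Then $\dist(x,y,z)>\min(s^2/\rho,\,sh)$.
\end{theo}

\begin{proof}
Let $(\alpha,\beta)$ be a cycle of minimum weight $W:=|\alpha|+|\beta|$ in its
class modulo boundaries, and assume that $W\leq\min(s^2/\rho,sh)$. We prove in
three steps that it is a boundary. We set $\gamma:=\alpha+\beta$ and
$w_k:=|\alpha_k|+|\beta_k|$.

\smallskip
\emph{Step 1: the cycle occupies few slices.} Let $k$ be such that
$0<w_k\leq s$, and let $M$ be given by (i) for the pair $(\alpha_k,\beta_k)$.
Adding $\p(M\otimes e_k)$ to the cycle amounts to adding $(yM,xM)$ to its slice
$k$, and then adding $M\otimes ze_k$ to both components. This cannot decrease
the weight, so
\[
w_k\leq|\alpha_k+yM|+|\beta_k+xM|+2\Delta|M|
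\leq\frac{|x\alpha_k+y\beta_k|}{4\Delta}+\frac{w_k}{2}\cdot
\]
By \eqref{eq:cycle}, $x\alpha_k+y\beta_k=\sum_{k'\to k}\gamma_{k'}$. This sum has
at most $\Delta$ terms, and $|\gamma_{k'}|\leq w_{k'}$. Hence there is
$k'\to k$ with $w_{k'}\geq2w_k$.

Starting from a nonzero slice and repeating this argument, we reach a slice of
weight greater than $s$ after at most $1+\log s$ steps. There are at most $W/s$
such slices. By (ii), the set $U:=\{k\mid w_k>0\}$ satisfies
$|U|\leq\rho W/s\leq s$.

\smallskip
\emph{Step 2: elimination of the third factor.} Let $\Lambda(t)$ be given by
(iii) for $U$. Since $y$ commutes with all the maps acting on $V_3$, it can be
substituted for $t$. As $\gamma$ lies in $V_1\otimes V_2\otimes\F^U$, we get
$\Lambda(y)(y+z)\gamma=\gamma$. Now set $M:=\Lambda(y)\alpha$. The map $x+y$
commutes with $\Lambda(y)$, so \eqref{eq:cycle} gives
\[
(x+y)M=\Lambda(y)(x+y)\alpha=\Lambda(y)(y+z)\gamma=\gamma .
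\]
It follows that $(\alpha,\beta)+\p M=(c,c)$, where
\begin{equation}\label{eq:c}
c:=\alpha+(y+z)\Lambda(y)\alpha=\sum_{a=0}^{q+1}y^a\Psi_a\alpha
\end{equation}
for some maps $\Psi_a$ acting on $V_3$ only. Since $(c,c)$ is a cycle, we have
$(x+y)c=0$, and (iv) gives $c\in\Ker(x)\otimes\Ker(y)\otimes V_3$.

\smallskip
\emph{Step 3: the tensor $c$ vanishes.} For a coordinate $i$ of $V_1$, let $S_i$
be the set of all $j$ such that $\alpha(i,j,k)=1$ for some $k$. We have
$\sum_i|S_i|\leq W\leq sh$, so the set $I:=\{i\mid |S_i|>h\}$ has at most $s$
elements. Let $i\notin I$. Every line $(\Psi_a\alpha)(i,\cdot,k)$ is a sum of
lines $\alpha(i,\cdot,k')$, and is hence supported on $S_i$. By \eqref{eq:c},
the line $c(i,\cdot,k)$ belongs to $\sum_{a\leq q+1}y^a\F^{S_i}$. It also belongs
to $\Ker(y)$, so it is zero by (v). Consequently, every line $c(\cdot,j,k)$ is a
vector of $\Ker(x)$ supported on $I$, and it is zero by (v) again. Thus $c=0$
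and $(\alpha,\beta)=\p M$.
\end{proof}

\subsection{From square matrices to Tanner graphs}

The matrices to which we shall apply the criterion are not symmetric. They can
nonetheless be realized as direct summands of Tanner graphs, thanks to the
classical fact that a non alternating, non degenerate symmetric bilinear form
over $\F$ has an orthonormal basis \cite{Albert}. We need such a basis to be
local.

We denote by $\pi_a$ the adjacency matrix of the path with $2a$ vertices, whose
vertices are alternately even and odd. Given a partition $V=V^0\oplus V^1$ of the
coordinates into even and odd ones, a matrix on $V$ is \emph{bipartite} if it
maps $V^0$ into $V^1$ and $V^1$ into $V^0$.

\begin{lemma}\label{lem:symmetrize}
Let $x$ be a bipartite matrix on $V^0\oplus V^1$, and let
$a\geq\max(\dim V^0,\dim V^1)$. There is a matrix $H$, with $2\dim V^0+a$
columns and $2\dim V^1+a$ rows, such that
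\[
\widehat H=g^{-1}\big(x\oplus x\tr\oplus\pi_a\big)g
\]
for some invertible $g$ with $\wt(g)\leq3$ and $\wt(g^{-1})\leq3$.
\end{lemma}

\begin{proof}
The bipartite map $x\oplus x\tr\oplus\pi_a$ on $V\oplus V\oplus\F^{2a}$ is
self-adjoint for the symmetric form
\[
\big\langle(u_1,u_2,u_3),(v_1,v_2,v_3)\big\rangle:=u_1\cdot v_2+u_2\cdot v_1+u_3\cdot v_3 .
\]
For each basis vector $e$ of the first copy of $V$, let $e'$ be its twin in the
second copy, and pick a basis vector $f$ of $\F^{2a}$ with the same parity as
$e$. By the assumption on $a$, these vectors $f$ can be chosen distinct. The
vectors $f+e$, $f+e'$ and $f+e+e'$ form an orthonormal basis of the span of
$e,e',f$. Together with the unused basis vectors of $\F^{2a}$, they form an
orthonormal basis of the whole space, made of even and odd vectors. In this
basis, with the even vectors listed first, our map is symmetric and bipartite,
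so it is of the form $\widehat H$. Up to the order of the coordinates, the change
of basis is block diagonal with blocks of size at most $3$.
\end{proof}

The extra summand $\pi_a$ will be made harmless by Lemma
\ref{lem:operations}(iii) and the following computation.

\begin{lemma}\label{lem:path}
The matrices $\pi_a$ are invertible. If $2a+1$ and $2a'+1$ are distinct primes,
then $\pi_a$ and $\pi_{a'}$ have no common eigenvalue.
\end{lemma}

\begin{proof}
The characteristic polynomial $\chi_j$ of the path with $j$ vertices satisfies
$\chi_0=1$, $\chi_1=t$ and $\chi_{j+1}=t\chi_j+\chi_{j-1}$. Hence
$\chi_{2a}(0)=1$ and, for $\mu=\zeta+\zeta^{-1}\neq0$, we have
$\chi_j(\mu)=(\zeta^{j+1}+\zeta^{-j-1})/\mu$. An eigenvalue of $\pi_a$ is
therefore of the form $\zeta+\zeta^{-1}$ with $\zeta\neq1$ and $\zeta^{2a+1}=1$.
It determines the pair $\{\zeta,\zeta^{-1}\}$, and hence the order of $\zeta$.
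\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the three factors}\label{sec:factors}

\begin{nota}\label{not:parameters}
We fix the absolute constants
\[
\Delta:=513,\qquad D:=2^{19},\qquad
\delta:=\min\big(\delta(2D)/20,\ \delta(256)/2\big),
\]
where $\delta(\cdot)$ is given by Lemma \ref{lem:expanders}. Note that
$160/D\leq1/(4\Delta)$. The construction depends on an integer $\ell$, which is
always assumed to be large enough. We set
\[
L:=2\lceil2\log\ell\rceil,\qquad m:=\ell L,\qquad s:=\lfloor\delta\ell\rfloor,
\qquad h:=\left\lfloor\frac{s}{100DL^2}\right\rfloor,
\]
and we let $T$ be the power of $2$ such that $2L^2\leq T<4L^2$.
\end{nota}

\subsection{Layered matrices}

The first two factors are obtained by arranging expanders along a cycle.

\begin{defi}
A \emph{seed} of size $n$ is a pair $(E,R)$, made of a $2n\times n$ matrix $E$
and an $n\times2n$ matrix $R$, such that $RE$ is invertible and the four matrices
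$E,R,E\tr,R\tr$ are $(D,10s)$--expanding.
\end{defi}

If $(E,R)$ is a seed, then so are $(R\tr,E\tr)$ and
$(E\otimes\Id_L,R\otimes\Id_L)$.

\begin{lemma}\label{lem:seed}
There is a seed of size $\ell$.
\end{lemma}

\begin{proof}
Any square matrix $G$ can be made invertible by changing some of its diagonal
entries. Indeed, $\det(G+\diag(\varepsilon_1,\ldots,\varepsilon_\ell))$ has
degree at most one in each variable, and its monomial
$\varepsilon_1\cdots\varepsilon_\ell$ has coefficient $1$, so it does not vanish
on the whole of $\F^\ell$.

Let $G_1,G_2$ be $\ell\times\ell$ matrices given by Lemma \ref{lem:expanders}
for $c=2D$. We change the diagonal of $G_1\tr$ to get an invertible matrix $E_1$.
Then we change the diagonal of $G_1$ to get a matrix $R_1$ such that
$R_1+G_2G_2\tr E_1^{-1}$ is invertible. With
\[
E:=\begin{pmatrix}E_1\\ G_2\tr\end{pmatrix}\qquad\text{and}\qquad R:=(R_1|G_2),
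\]
the product $RE=R_1E_1+G_2G_2\tr$ is invertible. Before the changes, each of
$E,R,E\tr,R\tr$ had column weights at most $c'$, for some $c'\in\{2D,4D\}$, and
satisfied $|\Gamma(S)|\geq\frac{127}{128}c'|S|$ for $|S|\leq10s$. At most one
entry per column has changed. The column weights are now at most $c'+1\leq5D$,
and
\[
|\Gamma(S)|\geq\big(\tfrac{127}{128}c'-1\big)|S|\geq\tfrac{31}{32}(c'+1)|S| .
\]
Applied to singletons, this also shows that the column weights are at least $D$.
\end{proof}

We call a matrix $g$ \emph{light} if it is invertible with $\wt(g)\leq2$ and
$\wt(g^{-1})\leq2$.

\begin{defi}
Let $(E,R)$ be a seed of size $m$, and let $(g_\tau)_{\tau\in\Z/T\Z}$ be light
$m\times m$ matrices, called \emph{twists}. The associated \emph{layered matrix}
acts on $\bigoplus_{\tau}(A_\tau\oplus B_\tau)$, where $A_\tau=\F^m$ and
$B_\tau=\F^{2m}$, by the $2T$ maps
\[
\cdots\longrightarrow A_\tau\xrightarrow{\ Eg_\tau\ }B_\tau
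\xrightarrow{\ R\ }A_{\tau+1}\longrightarrow\cdots .
\]
Its \emph{monodromy} is the invertible $m\times m$ matrix
$(REg_{T-1})\cdots(REg_0)$.
\end{defi}

A layered matrix $x$ has weight at most $10D$. It is bipartite, the spaces
$B_\tau$ being even and the spaces $A_\tau$ odd. It factors as $x=x_0g$, where
$g:=\bigoplus_\tau(g_\tau\oplus\Id)$ is light, and where $x_0$, the layered
matrix with trivial twists, is $(D,10s)$--expanding. We set
\[
x^\sharp:=x_0\tr g\tr=(g\tr)^{-1}x\tr g\tr .
\]
If $A_{-\tau}$ and $B_{-\tau-1}$ are renamed $A_\tau$ and $B_\tau$, then
$x^\sharp$ is the layered matrix with seed $(R\tr,E\tr)$ and twists
$g_{-\tau}\tr$. It has the same eigenvalues as $x$.

\begin{prop}\label{prop:layered}
Let $x$ and $y$ be layered matrices.
\begin{enumerate}[(i)]
\item The pair $(x,y)$ is $(s,160/D)$--robust.
\item $\Ker(x)$ has no nonzero vector of weight at most $s$.
\item If $\mu$ is a nonzero eigenvalue of $x$, then $\mu^{2T}$ is an eigenvalue
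of its monodromy. In particular, $x$ has at most $m$ distinct nonzero
eigenvalues.
\item If $x$ and $y$ have no common nonzero eigenvalue, then
$\Ker(x+y)=\Ker(x)\otimes\Ker(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Point (i) is a case of Proposition \ref{prop:robust}, proved in Appendix
\ref{app:robust}. For (ii), if $xu=0$ and $|u|\leq s$, then $gu$ is a vector of
$\Ker(x_0)$ of weight at most $2s$, so it is zero.

Since $RE$ is invertible, $B_\tau=\Ker(R)\oplus\Img(E)$. The map $x$ vanishes on
the copies of $\Ker(R)$, and permutes cyclically, by isomorphisms, the $2T$
summands of $V_1':=\bigoplus_\tau(A_\tau\oplus\Img(E))$. Hence the whole space is
$\Ker(x)\oplus V_1'$, and $x$ is invertible on $V_1'$. On each of the $2T$
summands, $x^{2T}$ is conjugate to the monodromy. This proves (iii), as
$\mu\mapsto\mu^{2T}$ is injective when $T$ is a power of $2$.

Together with the same decomposition for $y$, this splits the tensor product
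into four subspaces which are stable under $x+y$. This map vanishes on
$\Ker(x)\otimes\Ker(y)$. It is invertible on $\Ker(x)\otimes V_2'$ and on
$V_1'\otimes\Ker(y)$ and, under the assumption of (iv), on $V_1'\otimes V_2'$.
\end{proof}

\subsection{The first two factors}

We fix a seed $(E_0,R_0)$ of size $\ell$, and we use for both factors the seed
$(E_0\otimes\Id_L,R_0\otimes\Id_L)$, of size $m$. Only the twists differ. Random
twists make $y$ evasive, and algebraic ones then move the spectrum of $x$ away
from that of $y$.

\begin{lemma}\label{lem:evasive}
There is a layered matrix $y$ such that both $y$ and $y^\sharp$ are
$(h,3L^2)$--evasive.
\end{lemma}

\begin{proof}
Let each twist be block diagonal with $m/2$ blocks, all the blocks being
independent and uniform in $\mathrm{GL}_2(\F)$. Such twists are light, and their
transposes have the same law. It is hence enough to show that, for any seed
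$(E,R)$ of size $m$, the matrix $y$ is $(h,3L^2)$--evasive with probability
tending to $1$ as $\ell\to\infty$.

Suppose that $c=\sum_{a=0}^{3L^2}y^au_a$ is a nonzero vector of $\Ker(y)$, where
the $u_a$ are all supported on one set of $h$ coordinates. For some $\tau$, the
component $c_\tau$ of $c$ in $B_\tau$ is a nonzero vector of $\Ker(R)$. We have
\[
c_\tau=u+Eg_\tau v,
\]
where $u$ is the component of $u_0$ in $B_\tau$, and $v$ is the component of
$\sum_{a\geq1}y^{a-1}u_a$ in $A_\tau$. Applying $R$, we get
\begin{equation}\label{eq:event}
g_\tau v=v^*,\qquad\text{where }v^*:=(RE)^{-1}Ru .
\end{equation}
Moreover $|c_\tau|>s$ and $|u|\leq h\leq s/2$, so that
$5D|v^*|\geq|Ev^*|\geq s/2$.

Now fix $\tau$ and $(u_a)$ such that $|v^*|\geq s/(10D)$. The vector $v^*$ does
not depend on the twists. Since $a-1<2T$, the vector $v$ involves only the
$2T-1$ maps which precede $A_\tau$ along the cycle, so it does not depend on
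$g_\tau$. A uniform element of $\mathrm{GL}_2(\F)$ sends a given vector to a
given nonzero vector with probability at most $1/3$, and $v^*$ is nonzero on at
least $s/(20D)$ blocks. Conditioning on the other twists, we see that
\eqref{eq:event} has probability at most $3^{-s/(20D)}$.

The matrix $y$ has $3mT\leq2^L$ coordinates. The number of choices for $\tau$
and $(u_a)$ is hence at most
\[
T\,2^{Lh}\,2^{(3L^2+1)h}\leq T\,2^{4L^2h}\leq T\,2^{s/(25D)} .
\]
Since $T\,2^{s/(25D)}3^{-s/(20D)}$ tends to $0$, the union bound concludes.
\end{proof}

\begin{lemma}\label{lem:spectrum}
For every layered matrix $y$, there is a layered matrix $x$ which has no common
nonzero eigenvalue with $y$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of ratios $\nu/\xi$, where $\nu$ is an eigenvalue of the
monodromy of $y$ and $\xi$ is an eigenvalue of $(R_0E_0)^T$, the $T$--th power of
$R_0E_0$. The Frobenius map permutes $\Omega$, and
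$|\Omega|\leq m\ell<2^L-1$. We can hence choose a nonzero
$\lambda\in\mathbb{F}_{2^L}$ outside $\Omega$, and none of its conjugates is in
$\Omega$.

Multiplication by $\lambda$ is an invertible $L\times L$ matrix $C_\lambda$ over
$\F$, whose eigenvalues are the conjugates of $\lambda$. By Gauss--Jordan
elimination, which uses at most $L$ row additions per column, $C_\lambda$ is a
product of at most $L^2\leq T$ elementary transvections. These matrices are
light. After padding with identities, we have
$C_\lambda=\theta_{T-1}\cdots\theta_0$ with every $\theta_\tau$ light. Let $x$ be
the layered matrix with twists $\Id_\ell\otimes\theta_\tau$. Its monodromy is
$(R_0E_0)^T\otimes C_\lambda$. By the choice of $\lambda$, it has no common
eigenvalue with the monodromy of $y$, and Proposition \ref{prop:layered}(iii)
concludes.
\end{proof}

\subsection{The third factor}

The third factor has to be solvable, which calls for expansion, while its balls
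of logarithmic radius have to remain small. It also needs a large kernel, for
the sake of the rate. We start from an expander, slow it down, and finally add a
kernel to it.

\begin{lemma}\label{lem:peeling}
Let $G$ be a square matrix of weight at most $256$ such that
$|\Gamma(S)|\geq254|S|$ whenever $|S|\leq s$. Then $G$ is
$(s,\lfloor\log s\rfloor)$--solvable.
\end{lemma}

\begin{proof}
For $1\leq|U|\leq s$, we build by induction a matrix $\Lambda_U(t)$ of degree at
most $\log|U|$, and we set $\Lambda_\emptyset:=0$. By \eqref{eq:unique}, $U$ has
at least $252|U|$ unique neighbors, of which at least $251|U|$ lie outside $U$.
Hence there is $U'\subseteq U$, with $|U'|\geq|U|/2$, such that the support of
every column $k\in U'$ contains a unique neighbor $\varphi(k)\notin U$. For
$u\in\F^U$ and $f:=(t+G)u$, we then have $f_{\varphi(k)}=u_k$. So there is a
constant matrix $\Phi$ such that $\Phi f$ is the restriction of $u$ to $U'$. The
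remainder $u+\Phi f$ is supported on $U\setminus U'$, and its image under $t+G$
is $f+(t+G)\Phi f$. We can thus take
\[
\Lambda_U:=\Phi+\Lambda_{U\setminus U'}\cdot\big(\Id+(t+G)\Phi\big).\qedhere
\]
\end{proof}

\begin{defi}
For a square matrix $G$ on $V$ and $P\geq2$, the \emph{delayed matrix} $G^{[P]}$
acts on $V^P$ by $G^{[P]}(b_1,\ldots,b_P):=(Gb_P,b_1,\ldots,b_{P-1})$.
\end{defi}

Reversing the order of the $P$ blocks turns the transpose of $G^{[P]}$ into
$(G\tr)^{[P]}$.

\begin{lemma}\label{lem:delay}
If $G$ is $(s,q)$--solvable, then so is $\Id+G$, and $G^{[P]}$ is
$(s,P(q+2))$--solvable.
\end{lemma}

\begin{proof}
For the first claim, replace $t$ by $t+1$. For the second one, let $b$ be
supported on a given set of at most $s$ coordinates, and let
$f:=(t+G^{[P]})b$. Then $f_1=tb_1+Gb_P$ and $f_p=tb_p+b_{p-1}$ for $p\geq2$, so
that
\[
\sum_{p=1}^Pt^{p-1}f_p=(t^P+G)b_P .
\]
With $\Lambda$ associated to the part of our set which lies in the last block,
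we get $b_P=\Lambda(t^P)\sum_pt^{p-1}f_p$. The other blocks are then given by
$b_{p-1}=f_p+tb_p$. These expressions have degree at most $Pq+2(P-1)$ in $t$.
\end{proof}

\begin{prop}\label{prop:third}
There is a bipartite matrix $z$, with $3mL$ even and $3mL$ odd coordinates, such
that
\begin{enumerate}[(i)]
\item $z\tr$ is equal to $z$ up to a permutation of the coordinates;
\item $\dim\Ker(z)\geq mL$;
\item $\wt(z)\leq\Delta$, and the balls of radius $L$ of $z$ have $O(L^2)$
elements;
\item $z$ is $(s,3L^2-1)$--solvable.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G_0,\ldots,G_L$ be $m\times m$ matrices given by Lemma \ref{lem:expanders}
for $c=256$. Their expansion holds for all sets of at most $s$ columns, since
$\delta(256)m/(L+1)\geq s$. On $\F^{mL}$, we set
\[
J:=\Id+G_0^{[L]}\qquad\text{and}\qquad C:=\diag(G_1,\ldots,G_L).
\]
We define $Z$ on $(\F^{mL})^3$, and then $z$, by
\[
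Z(a,c,b):=\big(J\tr a,\ C\tr a,\ Cc+Jb\big)\qquad\text{and}\qquad z:=Z^{[2]} .
\]
The block $J$ plays the role of the accumulator in repeat-accumulate codes
\cite{DJM}. The matrix $z$ is bipartite with respect to its two blocks.

\smallskip
(i) Exchanging $a$ and $b$ turns $Z\tr$ into $Z$, and the claim follows.

\smallskip
(ii) The map $Z$ sends the subspace $\{a=0\}$, of dimension $2mL$, into a
subspace of dimension $mL$. Hence $\dim\Ker(z)=\dim\Ker(Z)\geq mL$.

\smallskip
(iii) We have $\wt(z)=\wt(Z)\leq257+256=\Delta$. Along the arrows of $J$, a path
which goes twice through $G_0$ has length at least $L+1$. The balls of radius $L$
of $J$ have therefore at most $257L$ elements, and the same holds for $J\tr$. A
path for $Z$ consists of a path for $J\tr$, at most one arrow of $C\tr$, at most
one arrow of $C$, and a path for $J$. The balls of radius $L$ of $Z$ have thus
$O(L^2)$ elements, and those of $z$ are at most twice as large.

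\smallskip
(iv) We have $\log s\leq L/4$. By Lemmas \ref{lem:peeling} and \ref{lem:delay},
both $J$ and $J\tr$ are $(s,L^2/2)$--solvable. Setting $t=0$, we see in
particular that their kernels have no nonzero vector of weight at most $s$. Let
$U$ be a set of at most $s$ coordinates of $Z$, and let $v=(a,c,b)\in\F^U$.

We first check that $Z$ is injective on $\F^U$. If $Zv=0$, then $J\tr a=0$, so
$a=0$. Summing the $L$ blocks of the equation $Cc+Jb=0$ gives
\[
G_0b_L+G_1c_1+\cdots+G_Lc_L=b_L .
\]
By \eqref{eq:unique}, the left hand side has weight at least
$252(|b_L|+|c|)$. This forces $c=0$. Then $Jb=0$, and so $b=0$.

Now set $f=(f_1,f_2,f_3):=(t+Z)v$. Let $\Lambda'$ and $\Lambda''$ be given by the
solvability of $J\tr$ and $J$, for the parts of $U$ in the first and third
blocks. We obtain successively
\[
a=\Lambda'f_1,\qquad tc=f_2+C\tr a,\qquad tb=\Lambda''\big(tf_3+C(tc)\big).
\]
So $tv$ is the image of $f$ under a polynomial matrix of degree at most $L^2$,
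which depends only on $U$. The same is true of $Zv=f+tv$. Composing with a
constant left inverse of $Z$ on $\F^U$, we see that $Z$ is $(s,L^2)$--solvable.
Lemma \ref{lem:delay} concludes, since $2(L^2+2)\leq3L^2-1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A new family of XYZ product codes}\label{sec:family}

We keep Notation \ref{not:parameters}. Let $y$, $x$ and $z$ be given, in this
order, by Lemma \ref{lem:evasive}, Lemma \ref{lem:spectrum} and Proposition
\ref{prop:third}.

\begin{prop}\label{prop:eight}
For all $x'\in\{x,x\tr\}$, $y'\in\{y,y\tr\}$ and $z'\in\{z,z\tr\}$, we have
\[
\dist(x',y',z')=\Omega(\ell^2/L^2).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:third}(i), we may assume that $z'=z$. The matrices
$x\tr$ and $y\tr$ are conjugate to $x^\sharp$ and $y^\sharp$ by light matrices.
By Lemma \ref{lem:operations}(ii), at the cost of a factor $4$, we may hence
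assume that $x'\in\{x,x^\sharp\}$ and $y'\in\{y,y^\sharp\}$. These are layered
matrices with no common nonzero eigenvalue.

We apply Theorem \ref{thm:criterion} with $q=3L^2-1$ and $\rho=O(L^2)$.
Assumptions (i) and (iv) follow from Proposition \ref{prop:layered}. Assumptions
(ii) and (iii) follow from Proposition \ref{prop:third}, since $1+\log s\leq L$.
Assumption (v) follows from Lemma \ref{lem:evasive} and Proposition
\ref{prop:layered}(ii). Both $s^2/\rho$ and $sh$ are $\Omega(\ell^2/L^2)$.
\end{proof}

\begin{theo}\label{thm:main}
There is an infinite family of XYZ product codes $\Q(H_1,H_2,H_3)$, in which the
rows and columns of $H_1,H_2,H_3$ have bounded weight, and whose length $N$,
dimension $k_\Q$ and minimum distance $d_\Q$ satisfy
\[
k_\Q\geq\frac{N}{256}\qquad\text{and}\qquad d_\Q\geq\frac{N^{2/3}}{(\log N)^8}\cdot
\]
\end{theo}

\begin{proof}
We build one code for each large enough $\ell$.

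\smallskip
\emph{The matrices.} Set $\eta_1=\eta_2:=2mT$ and $\eta_3:=3mL$. By the prime
number theorem, the number of integers $a\in[\eta_\iota,1.1\,\eta_\iota]$ such
that $2a+1$ is prime is $(0.2+o(1))\,\eta_\iota/\ln\eta_\iota$. We have
$\eta_\iota\geq3mL$, $L\geq4\log\ell$ and $\ln\eta_\iota\sim\ln\ell$, so this
number exceeds $3m$. The matrices $x$ and $y$ have together at most $2m$ nonzero
eigenvalues and, by Lemma \ref{lem:path}, each of them is an eigenvalue of at
most one of the corresponding matrices $\pi_a$. We can thus choose
$a_\iota\in[\eta_\iota,1.1\,\eta_\iota]$, for $\iota=1,2,3$, such that the
spectra of $\pi_{a_1},\pi_{a_2},\pi_{a_3}$ are pairwise disjoint, and disjoint
from those of $x$ and $y$.

Let $H_1$, $H_2$ and $H_3$ be given by Lemma \ref{lem:symmetrize} for $(x,a_1)$,
$(y,a_2)$ and $(z,a_3)$. Their weights are at most $90D$, which does not depend
on $\ell$.

\smallskip
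\emph{Length and dimension.} For $\iota=1,2$, we have $n_\iota=4mT+a_\iota$ and
$r_\iota=2mT+a_\iota$, so $\dim\Ker(H_\iota)\geq2mT$. The matrix $H_3$ is square,
of size $n_3=6mL+a_3$, and
\[
2\dim\Ker(H_3)=\dim\Ker(\widehat H_3)=2\dim\Ker(z)\geq2mL .
\]
Proposition \ref{prop:dictionary} gives $k_\Q\geq4m^3T^2L$. By \eqref{eq:length},
\[
N=(n_1+r_1)(n_2+r_2)\,n_3\leq(10.4\,mT)^2\cdot9.3\,mL\leq1024\,m^3T^2L .
\]
Hence $k_\Q\geq N/256$. We also have $N=\Theta(m^3T^2L)=\Theta(\ell^3L^8)$, and
so $L=\Theta(\log N)$.

\smallskip
\emph{Minimum distance.} By Proposition \ref{prop:dictionary} and Lemma
\ref{lem:operations}(i) and (ii),
\[
54\,d_\Q\geq\min\dist(x',y',z'),
\]
where the minimum is taken over the $27$ triples with
\[
x'\in\{x,x\tr,\pi_{a_1}\},\qquad y'\in\{y,y\tr,\pi_{a_2}\},\qquad
z'\in\{z,z\tr,\pi_{a_3}\}.
\]
If $x'=\pi_{a_1}$ or $y'=\pi_{a_2}$, then $x'$ and $y'$ have no common
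eigenvalue. If $z'=\pi_{a_3}$, then $x'$ and $z'$ have none. In both cases the
distance is infinite, by Lemma \ref{lem:operations}(iii). The eight remaining
triples are those of Proposition \ref{prop:eight}. We conclude that
\[
d_\Q=\Omega\left(\frac{\ell^2}{L^2}\right)
=\Omega\left(\frac{N^{2/3}}{(\log N)^{22/3}}\right),
\]
which exceeds $N^{2/3}/(\log N)^8$ when $\ell$ is large enough.
\end{proof}

\begin{remark}
The complex $\K(x,y,z)$ also defines a CSS code directly. Its dual is
$\K(x\tr,y\tr,z\tr)$, up to exchanging $\alpha$ and $\beta$, so Proposition
\ref{prop:eight} bounds both of its distances. Its length is $108\,m^3T^2L$, and
its dimension is at least $\dim\Ker(\p)\geq m^3T^2L$. This gives LDPC CSS codes
with parameters of the same order as in Theorem \ref{thm:main}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{HHO21}

\bibitem[AF26]{AF}
V.~V. Albert and P.~Faist, \emph{Handbook of error-correcting codes},
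arXiv:2606.11484, 2026.

\bibitem[Alb38]{Albert}
A.~A. Albert, \emph{Symmetric and alternate matrices in an arbitrary field, I},
Trans. Amer. Math. Soc. \textbf{43} (1938).

\bibitem[BE21a]{BEa}
N.~P. Breuckmann and J.~N. Eberhardt, \emph{Balanced product quantum codes},
IEEE Trans. Inform. Theory \textbf{67} (2021).

\bibitem[BE21b]{BEb}
N.~P. Breuckmann and J.~N. Eberhardt, \emph{Quantum low-density parity-check
codes}, PRX Quantum \textbf{2} (2021), arXiv:2103.06309.

\bibitem[BLT11]{BLT}
S.~Bravyi, B.~Leemhuis and B.~M. Terhal, \emph{Topological order in an exactly
solvable 3D spin model}, Ann. Physics \textbf{326} (2011).

\bibitem[Cha05]{Chamon}
C.~Chamon, \emph{Quantum glassiness in strongly correlated clean systems: an
example of topological overprotection}, Phys. Rev. Lett. \textbf{94} (2005).

\bibitem[DJM98]{DJM}
D.~Divsalar, H.~Jin and R.~J. McEliece, \emph{Coding theorems for ``turbo-like''
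codes}, Proc. 36th Allerton Conference on Communication, Control and Computing,
1998.

\bibitem[GG24]{GG}
L.~Golowich and V.~Guruswami, \emph{Quantum LDPC codes of almost linear distance
via homological products}, arXiv:2411.03646, 2024.

\bibitem[HHO21]{HHO}
M.~B. Hastings, J.~Haah and R.~O'Donnell, \emph{Fiber bundle codes: breaking the
$N^{1/2}\operatorname{polylog}(N)$ barrier for quantum LDPC codes}, Proc. STOC,
2021.

\bibitem[LAV22]{LAV}
A.~Leverrier, S.~Apers and C.~Vuillot, \emph{Quantum XYZ product codes}, Quantum
\textbf{6} (2022), 766, arXiv:2011.09746.

\bibitem[LH22]{LH}
T.-C. Lin and M.-H. Hsieh, \emph{Good quantum LDPC codes with linear time
decoder from lossless expanders}, arXiv:2203.03581, 2022.

\bibitem[LTZ15]{LTZ}
A.~Leverrier, J.-P. Tillich and G.~Z\'emor, \emph{Quantum expander codes}, Proc.
FOCS, 2015, arXiv:1504.00822.

\bibitem[LZ22]{LZ}
A.~Leverrier and G.~Z\'emor, \emph{Quantum Tanner codes}, Proc. FOCS, 2022.

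\bibitem[Mau14]{Maurice}
D.~Maurice, \emph{Codes correcteurs quantiques pouvant se d\'ecoder
it\'erativement}, Ph.D. thesis, Universit\'e Pierre et Marie Curie, Paris, 2014.

\bibitem[PK22a]{PKa}
P.~Panteleev and G.~Kalachev, \emph{Quantum LDPC codes with almost linear
minimum distance}, IEEE Trans. Inform. Theory \textbf{68} (2022).

\bibitem[PK22b]{PKb}
P.~Panteleev and G.~Kalachev, \emph{Asymptotically good quantum and locally
testable classical LDPC codes}, Proc. STOC, 2022.

\bibitem[SS96]{SS}
M.~Sipser and D.~A. Spielman, \emph{Expander codes}, IEEE Trans. Inform. Theory
\textbf{42} (1996).

\bibitem[TZ14]{TZ}
J.-P. Tillich and G.~Z\'emor, \emph{Quantum LDPC codes with positive rate and
minimum distance proportional to the square root of the blocklength}, IEEE
Trans. Inform. Theory \textbf{60} (2014).

\end{thebibliography}

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of expanders}\label{app:expanders}

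\begin{proof}[Proof of Lemma \ref{lem:expanders}]
Set $\delta(c):=2^{-c-6}c^{-2}$. For each $p$, draw $c$ uniform permutations of
$\{1,\ldots,m\}$, all independent, and let $G_p$ have a $1$ in position $(i',i)$
when at least one of them sends $i$ to $i'$. Then $\wt(G_p)\leq c$.

Fix a set $S$ of $\sigma$ columns of $(G_1|\cdots|G_P)$, with
$1\leq\sigma\leq\delta(c)m/P$, and reveal their $c\sigma$ images one at a time.
Given the previous ones, each image is uniform among at least $m/2$ rows, so it
falls on an already visited row with probability at most $2c\sigma/m$. If
$|\Gamma(S)|<\frac{127}{128}c\sigma$, this happens at least
$c\sigma/128\geq2\sigma$ times, an event of probability at most
$2^{c\sigma}(2c\sigma/m)^{2\sigma}$. There are at most $(3Pm/\sigma)^\sigma$ sets
of size $\sigma$. The probability that one of the sets fails is hence at most
\[
\sum_{1\leq\sigma\leq\delta(c)m/P}\left(3\cdot2^{c+2}c^2\,\frac{P\sigma}{m}\right)^{\sigma}
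\leq\sum_{\sigma\geq1}\left(\frac3{16}\right)^\sigma<\frac12\cdot
\]
The transposed matrices have the same law, so both properties hold
simultaneously with positive probability.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Robustness of expanding pairs}\label{app:robust}

The following statement is a variant of the robustness of quantum expander codes
\cite{LTZ}; see also \cite{LH} for a similar use of lossless expansion. We prove
it because we need irregular degrees, twists, and a constant which tends to $0$
with $1/D$.

\begin{prop}\label{prop:robust}
Let $x_0$ and $y_0$ be square $(D,10s)$--expanding matrices, and let $g$ and $g'$
be light. Then $(x_0g,y_0g')$ is $(s,160/D)$--robust.
\end{prop}

\begin{proof}
We first show that $(x_0,y_0)$ is $(2s,20/D)$--robust. Below, $\deg(i)$ and
$\Gamma(i)$ refer to $x_0$, while $\deg(j)$ and $\Gamma(j)$ refer to $y_0$. For
$a,b\in V_1\otimes V_2$, we set
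\[
\|a,b\|:=\sum_{a(i,j')=1}\deg(i)+\sum_{b(i',j)=1}\deg(j),
\]
which lies between $D(|a|+|b|)$ and $5D(|a|+|b|)$. For a pair $(i,j)$, let
$u_{ij}$ be the proportion of $j'\in\Gamma(j)$ such that $a(i,j')=1$, and let
$v_{ij}$ be the proportion of $i'\in\Gamma(i)$ such that $b(i',j)=1$. The
\emph{move} at $(i,j)$ adds $(e_i\otimes y_0e_j,\ x_0e_i\otimes e_j)$ to $(a,b)$.
It preserves $x_0a+y_0b$, and it changes $\|a,b\|$ by
\[
2\deg(i)\deg(j)\,(1-u_{ij}-v_{ij}).
\]

Start from a pair of weight $w\leq2s$, and perform a move as long as some
$(i,j)$ satisfies $u_{ij}+v_{ij}>9/8$. Each such move decreases $\|a,b\|$ by at
least $D^2/4$, so there are at most $20w/D$ of them. Together, they add
$(y_0M,x_0M)$ for some $M$ with $|M|\leq20w/D$. The final pair, which we still
denote by $(a,b)$, has weight at most $5w\leq10s$ and satisfies
$u_{ij}+v_{ij}\leq9/8$ for all $(i,j)$. It remains to bound its weight in terms
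of $|x_0a+y_0b|$.

Let $S_1$ be the set of first coordinates of the support of $a$, and $S_2$ the
set of second coordinates of the support of $b$. Both have at most $10s$
elements. Counting unique neighbors line by line gives
\begin{equation}\label{eq:lines}
|x_0a|+|y_0b|\geq\tfrac{15}{16}\|a,b\| .
\end{equation}
Every nonempty subset of $S_1$ has an element $i$ such that $\Gamma(i)$ contains
at least $\frac{15}{16}\deg(i)$ unique neighbors of this subset. Removing such
elements one at a time, we get pairwise disjoint sets
$\Gamma'(i)\subseteq\Gamma(i)$, for $i\in S_1$, with
$|\Gamma'(i)|\geq\frac{15}{16}\deg(i)$. We define $\Gamma'(j)$ for $j\in S_2$ in
the same way.

For each point $(i',j')$ in the supports of both $x_0a$ and $y_0b$, choose
$i\in S_1$ and $j\in S_2$ such that
\[
a(i,j')=1,\qquad i'\in\Gamma(i),\qquad b(i',j)=1,\qquad j'\in\Gamma(j).
\]
There are at most $\frac1{16}\|a,b\|$ points for which $i'\notin\Gamma'(i)$ or
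$j'\notin\Gamma'(j)$. The number of other points is at most
$\sum_{i\in S_1,j\in S_2}A_{ij}B_{ij}$, where
\[
A_{ij}:=\#\{j'\in\Gamma'(j)\mid a(i,j')=1\},\qquad
B_{ij}:=\#\{i'\in\Gamma'(i)\mid b(i',j)=1\}.
\]
The numbers $u:=A_{ij}/\deg(j)$ and $v:=B_{ij}/\deg(i)$ satisfy $u+v\leq9/8$, so
that $uv\leq\frac14(u+v)^2\leq\frac9{32}(u+v)$. This reads
\[
A_{ij}B_{ij}\leq\tfrac9{32}\big(\deg(i)A_{ij}+\deg(j)B_{ij}\big).
\]
Since the sets $\Gamma'(i)$ are pairwise disjoint, and so are the sets
$\Gamma'(j)$, the right hand sides sum to at most $\frac9{32}\|a,b\|$. With
\eqref{eq:lines}, we obtain
\[
|x_0a+y_0b|\geq\Big(\tfrac{15}{16}-2\big(\tfrac1{16}+\tfrac9{32}\big)\Big)\|a,b\|
=\tfrac14\|a,b\|\geq\tfrac D4\,(|a|+|b|).
\]
This proves that $(x_0,y_0)$ is $(2s,20/D)$--robust.

Now set $x:=x_0g$ and $y:=y_0g'$, and let $|a|+|b|\leq s$. The pair $(ga,g'b)$
has weight at most $2(|a|+|b|)$, and $x_0(ga)+y_0(g'b)=xa+yb$. Let $M_0$ be given
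for this pair by the first part, and set $M:=g^{-1}g'^{-1}M_0$. Then
$|M|\leq4|M_0|\leq\frac{160}D(|a|+|b|)$. Moreover,
\[
a+yM=g^{-1}(ga+y_0M_0)\qquad\text{and}\qquad b+xM=g'^{-1}(g'b+x_0M_0),
\]
so that $|a+yM|+|b+xM|\leq\frac{40}D|xa+yb|$.
\end{proof}

\end{document}
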